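\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
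\newcommand{\fz}{\mathfrak{z}}
\newcommand{\buil}{\mathscr{B}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Lifting semisimple characters by invariant extension]
{Lifting semisimple characters from fixed-point subgroups by invariant extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite group of automorphisms, of order prime to $p$, of a
reductive $p$-adic group $\bG$, and let $\bH=(\bG^\Gamma)^\circ$. Under the
usual tameness hypotheses, Bourgeois and Nevins showed that each semisimple
character of a type for $H$ comes by restriction from one for $G$. Their proof
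lifts the underlying datum through two nested recursions. We give a short proof
in which the lift is written down in one step. The product of the characters in
the datum has an essentially unique $\Gamma$-invariant extension. This extension
determines the twisted Levi subgroups of the lift, and a telescoping product
supplies the characters.
\end{abstract}

\maketitle

\section{Introduction}

Types describe the Bernstein blocks of a reductive $p$-adic group $G=\bG(F)$ in
terms of representations of compact open subgroups. In the constructions of
\cite{BK93,Yu01,KY17}, the positive-depth information in a type is carried by a
character $\vartheta$ of an open pro-$p$ subgroup $K_+$, known as its
\emph{semisimple character}. Call $\bG$ \emph{tame} if it splits over a tamely
ramified extension of $F$ and its absolute Weyl group has order prime to $p$.
For such a group the Kim--Yu types account for every block \cite{Fi21}. Their
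semisimple characters are built from \emph{character-data}, which are towers of
twisted Levi subgroups, each equipped with a generic character.

Suppose that a finite group $\Gamma$ of order prime to $p$ acts on $\bG$, and
put $\bH=(\bG^\Gamma)^\circ$. Restriction to subgroups of this kind is how
semisimple characters were obtained for classical groups \cite{St05} and for
$G_2$ \cite{BB12}. Latham and Nevins \cite{LN} studied the same operation on
Kim--Yu data, and asked which semisimple characters for $H$ it produces.
Bourgeois and Nevins \cite[Theorem 4.1]{BN} answered that it produces all of
them. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem*}[Theorem \ref{th:lift}]
Assume that $\bG$ and $\bH$ are tame. For every character-datum $\Delta$ for $H$
there is a $\Gamma$-stable character-datum $\Sigma$ for $G$ whose fixed-point
datum $\Sigma^\Gamma$ is a refactorization of $\Delta$. It satisfies
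$K_+(\Sigma)^\Gamma=K_+(\Delta)$, and $\vartheta(\Sigma)$ restricts to
$\vartheta(\Delta)$ on this group.
\end{theorem*}

The proof in \cite{BN} treats the characters of $\Delta$ one at a time. An inner
recursion lifts a single character: it repeatedly perturbs a linear functional
to a generic one, builds a character realized by it, and divides that character
out. An outer recursion passes the remaining error to the next character of
$\Delta$. Our argument uses neither recursion, and it goes as follows.

Let $\bH^0$ be the smallest group in $\Delta$, let $\bZ$ be its connected
centre, and let $\xi$ be the product on $H^0$ of all the characters in $\Delta$.
Put $\bL=\Cent_\bG(\bZ)$. Every $\Gamma$-stable twisted Levi subgroup
$\bM\supseteq\bL$ has a $\Gamma$-invariant character $\theta_M$ that agrees with
$\xi$ on the pro-$p$ part of the $\Gamma$-fixed central torus of $M$
(Lemma \ref{lem:centre}). Write $\theta=\theta_L$. For each $r>0$ there is a
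largest subgroup $\bG[\theta,r]$ to which $\theta$ extends up to an error of
depth less than $r$ (Proposition \ref{prop:largest}). Using this maximality once
in $\bG$ and once in $\bH$ gives
\[
(\bG[\theta,r]^\Gamma)^\circ=\bH[\xi,r]
\]
(Proposition \ref{prop:fixed}), and the groups on the right are those of
$\Delta$. The lift is then
\[
\bG^i=\bG[\theta,r_i],\qquad
\phi_i=\theta_{G^i}\,\theta_{G^{i+1}}^{-1}\quad(i<d),\qquad
\phi_d=\theta_{G^d},
\]
where $r_0<\dots<r_d$ are the jumps of $r\mapsto\bG[\theta,r]$ together with the
depth of $\xi$.

The characters $\phi_i$ are themselves $\Gamma$-invariant, which is more than
$\Gamma$-stability asks. Also, the roots of $\bG$ are never compared with those
of $\bH$, so no $\Gamma$-stable maximal torus is required; see
Example \ref{eg:klein}.

Several of the ideas have precedents. The plan of extending one character and
then factoring it is raised in \cite[\S4.3]{BN}, where it is shown to fail for
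an arbitrary extension. The invariant extension that repairs it is the abelian
case of the Glauberman correspondence \cite{Gl68}, which Stevens used for
semisimple characters \cite{St05}. Testing a character on norms of coroots is
Kaletha's method \cite[\S3.6]{Ka19}. We prove what we need of these ideas, and
we do not assume the existence of Howe factorizations, the restriction theorem
of \cite{LN}, or any result of \cite{BN}.

Section \ref{sec:prelims} lists the facts that we quote, proves two lemmas on
characters, and recalls the definition of a semisimple character.
Section \ref{sec:restrict} deduces the assertions about $K_+$ and $\vartheta$
from the assertion about data. Section \ref{sec:lift} constructs the lift and
ends with a comparison with earlier constructions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and conventions}

Let $F$ be a nonarchimedean local field of residual characteristic $p$, with
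integers $\fo_F$ and maximal ideal $\fp_F$. The normalized valuation of $F$ and
its extensions to larger fields are all written $\val$. Let $\psi$ be an
additive character of $F$ whose kernel contains $\fp_F$ but not $\fo_F$. A
\emph{character} is a smooth homomorphism to $\mathbb{C}^\times$, not
necessarily unitary.

For a connected reductive $F$-group $\bM$ we write $M=\bM(F)$, $\fm$ for the Lie
algebra, $\bM_\der$ for the derived group, $\bZ_M$ for the maximal central
torus, $\fz_M$ for the Lie algebra of that torus, and $\buil(M)$ for the
enlarged building. A \emph{twisted Levi subgroup} is the centralizer of an
$F$-torus. If $\bM$ is tame, then all its $F$-tori split over tame extensions
\cite[\S2]{Fi21}. Hence every connected reductive $F$-subgroup of maximal rank
in $\bM$ is tame.

We use the standard properties of Moy--Prasad filtrations of tame groups
\cite{Yu01,KP23}. The groups $M_{x,r}$ with $r>0$ are pro-$p$. These groups, the
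lattices $\fm_{x,r}$, and the Moy--Prasad isomorphisms
$\fm_{x,s}/\fm_{x,r}\cong M_{x,s}/M_{x,r}$ for $0<s\le r\le 2s$ are compatible
with automorphisms, with tame base change, with passage to twisted Levi
subgroups, and with homomorphisms of tori. For a torus $\bT$ split by a tame
Galois extension $E$, the group $T_r$ consists of the Galois-fixed points of
$\bT(E)_r=X_*(\bT)\otimes E^\times_r$, where
$E_r^\times=\{u:\val(u-1)\ge r\}$. We put
$\fm^*_{x,-r}=\{X\in\fm^*:X(\fm_{x,r+})\subseteq\fp_F\}$. For $X$ in this
lattice, the Moy--Prasad isomorphism turns $\psi\circ X$ into a character
$\eta_X$ of $M_{x,(r/2)+}$ that is trivial on $M_{x,r+}$. A character is
\emph{realized by $X$} on a subgroup if it equals $\eta_X$ there.

Throughout, $\Gamma\subset\Aut_F(\bG)$ is finite of order prime to $p$. For a
$\Gamma$-stable subgroup $\bM$ we put $\bM^{[\Gamma]}=(\bM^\Gamma)^\circ$. As in
\cite{BN}, we assume that $\bG$ and $\bH=\bG^{[\Gamma]}$ are tame. We quote the
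following results.

\begin{enumerate}
\item[(Q1)] Let $\bM$ be tame and $x\in\buil(M)$. Then
$\fm_{x,r}=\fz_{M,r}\oplus(\fm_\der)_{x,r}$
\cite[Propositions 3.1 and 3.2]{AR00}, and we identify $\fz_M^*$ with the
annihilator of $\fm_\der$. The \emph{depth} $\dep(\chi)$ of a character $\chi$
of $M$, which is the least $r\ge0$ with $\chi(M_{x,r+})=1$, does not depend on
$x$ \cite[\S2.5]{HM08}. If $r=\dep(\chi)>0$, then $\chi$ is realized on
$M_{x,(r/2)+}$ by an element of $\fz^*_{M,-r}$ \cite[Lemma 3.5.2]{Ka19}.

\item[(Q2)] Let $\bM$ be a $\Gamma$-stable twisted Levi subgroup of $\bG$. Then
$\bM^{[\Gamma]}$ is reductive and $\buil(M^{[\Gamma]})=\buil(M)^\Gamma$,
equivariantly and compatibly with tame base change \cite{PY02}. For $x$ in this
set and $r>0$ we have $(M_{x,r})^\Gamma=(M^{[\Gamma]})_{x,r}$
\cite[Lemmas 4.1 and 4.3]{LN}.

\item[(Q3)] Over the maximal unramified extension of a local field, the building
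of the centralizer of a split torus is the fixed-point set of the maximal
bounded subgroup of that torus \cite[Corollary 2.3]{Pr20}. By (Q2) and tame
descent, it follows that
$\buil(\Cent_H(\bA))\subseteq\buil(\Cent_G(\bA))$ for every $F$-torus
$\bA\subseteq\bH$.
\end{enumerate}

\subsection{Extending characters and detecting genericity}

Our first lemma says that, in positive depth, an invariant character amounts to
a character of the fixed central torus. We use it with $\Theta=\Gamma$ and with
$\Theta=1$.

\begin{lemma}\label{lem:centre}
Let a finite group $\Theta$ of order prime to $p$ act by $F$-automorphisms on a
tame group $\bM$, and let $\bC=(\bZ_M^\Theta)^\circ$.
\begin{enumerate}[(a)]
\item Every character of $C_{0+}$ extends to a $\Theta$-invariant character of
$M$ that is trivial on $M_\der$.
\item If $\chi$ is a $\Theta$-invariant character of $M$ and $\bA$ is an
$F$-torus with $\bC\subseteq\bA\subseteq\bM$, then $\dep(\chi)=\dep(\chi|_A)$.
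\end{enumerate}
\end{lemma}

\begin{proof}
(a) The order of the centre of $\bM_\der$ divides the index of connection, which
divides the order of the Weyl group \cite[VI.2, Proposition 7]{Bo}. So the
pro-$p$ group $C_{0+}$ embeds as a compact subgroup of the locally profinite
abelian group $M/M_\der$. The given character $\omega$ therefore extends to a
character $\chi$ of $M/M_\der$. The order of $\omega$ is a power of $p$; choose
$k$ with $k|\Theta|\equiv1$ modulo this order. Then
$\prod_{\gamma\in\Theta}(\chi\circ\gamma)^k$ is an invariant extension of
$\omega$.

(b) Let $r=\dep(\chi)$. Take a maximal $F$-torus $\bT\supseteq\bA$ and
$x\in\buil(T)$. Then $A_{r+}\subseteq M_{x,r+}$, so $\dep(\chi|_A)\le r$. If
$r>0$, then (Q1) gives $z\in(Z_M)_r$ with $\chi(z)\neq1$, and $\chi(z)$ has
$p$-power order. The map $z\mapsto\prod_\gamma\gamma(z)$ is a homomorphism of
tori $\bZ_M\to\bC\subseteq\bA$. Thus $\prod_\gamma\gamma(z)$ lies in $A_r$, and
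$\chi$ takes the value $\chi(z)^{|\Theta|}\ne1$ on it.
\end{proof}

Now let $\bM$ be a twisted Levi subgroup of a tame group $\bM'$, and let $\bT$
be a maximal $F$-torus of $\bM$. Write $\Phi(\bM)\subseteq\Phi(\bM')$ for the
absolute root systems with respect to $\bT$.

\begin{definition}
An element $X\in\fz^*_{M,-r}\smallsetminus\fz^*_{M,(-r)+}$ is
\emph{$M'$-generic} if $\val X(d\alpha^\vee(1))=-r$ for all
$\alpha\in\Phi(\bM')\smallsetminus\Phi(\bM)$; this does not depend on $\bT$. A
character of $M$ of depth $r>0$ is \emph{$M'$-generic} if such an element
realizes it on $M_{x,r}$, for each $x\in\buil(M)$.
\end{definition}

Fix a finite tame Galois extension $E/F$ splitting $\bT$. For
$\lambda\in X_*(\bT)$ and a character $\chi$ of $T$, or of a group containing
$T$, define a character of $E^\times$ by
$\langle\chi,\lambda\rangle(u)=\chi(\Nm_{E/F}\lambda(u))$. This pairing is a
homomorphism in each variable. For $r>0$ put
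\[
\Lambda_r(\chi)=\{\lambda\in X_*(\bT):
\langle\chi,\lambda\rangle\text{ is trivial on }E^\times_r\}.
\]
This set grows with $r$ and depends only on $\chi|_{T_r}$. Part (c) of the next
lemma is essentially \cite[Lemma 3.6.8]{Ka19}.

\begin{lemma}\label{lem:coroots}
Let $r>0$.
\begin{enumerate}[(a)]
\item $\Lambda_r(\chi)$ is a Galois-stable subgroup of $p$-power index in
$X_*(\bT)$. It equals $X_*(\bT)$ if and only if $\chi(T_r)=1$.
\item If $\chi$ is a character of $M$, then $\Lambda_r(\chi)$ contains the
coroots of $\bM$.
\item A character $\chi$ of $M$ of depth $r$ is $M'$-generic if and only if
$\alpha^\vee\notin\Lambda_r(\chi)$ for all
$\alpha\in\Phi(\bM')\smallsetminus\Phi(\bM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E/F$ is tame, $\Tr_{E/F}(\fo_E)=\fo_F$. Also
$\Tr_{E/F}(\fp_E)\subseteq\fp_F$.

(a) For $\sigma\in\Gal(E/F)$ we have
$\langle\chi,\sigma\lambda\rangle=\langle\chi,\lambda\rangle\circ\sigma^{-1}$.
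The order of $\chi|_{T_r}$ is a power of $p$, and it annihilates
$X_*(\bT)/\Lambda_r(\chi)$. The last assertion holds because the norm
$\bT(E)_r\to T_r$ is onto: on each graded piece it is the trace, and $\fo_E$
contains an element of trace $1$.

(b) By Lemma \ref{lem:centre} with $\Theta=1$, $\chi$ is the product of a
character of depth zero and a character trivial on $M_\der$. The latter group
contains $\Nm_{E/F}\alpha^\vee(E^\times)$ for every $\alpha\in\Phi(\bM)$.

(c) Let $X\in\fz^*_{M,-r}$ realize $\chi$ on $M_{x,r}$. The class of $X$ modulo
$\fz^*_{M,(-r)+}$ is nonzero, and it decides whether $X$ is generic. It is
determined by $\chi|_{(Z_M)_r}$, so we may take $x\in\buil(T)$. Then
\[
\langle\chi,\alpha^\vee\rangle(1+v)
=\psi\bigl(\Tr_{E/F}(v\,X(d\alpha^\vee(1)))\bigr)
\qquad(v\in E,\ \val v\ge r).
\]
As $v$ varies, $v\,X(d\alpha^\vee(1))$ runs through an ideal of $\fo_E$. The
character $\psi\circ\Tr_{E/F}$ is nontrivial on this ideal exactly when the
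ideal is $\fo_E$, that is, when $\val X(d\alpha^\vee(1))=-r$.
\end{proof}

\subsection{Semisimple characters}

We use the terminology of \cite[\S2.3]{BN}.

\begin{definition}
A \emph{character-datum} $\Sigma=(\vec\bG,y,\vec r,\vec\phi)$ for $G$ consists of
\begin{enumerate}
\item twisted Levi subgroups
$\bG^0\subsetneq\dots\subsetneq\bG^d\subseteq\bG^{d+1}=\bG$;
\item a point $y\in\buil(G^0)\subseteq\buil(G)$;
\item real numbers $0<r_0<\dots<r_d$;
\item for $0\le i\le d$, a $G^{i+1}$-generic character $\phi_i$ of $G^i$ of
depth $r_i$.
\end{enumerate}
\end{definition}

Put $r_{-1}=0$ and $s_i=r_i/2$. Choose $X_i\in\fz^*_{G^i,-r_i}$ realizing
$\phi_i$ on $G^i_{y,s_i+}$. Extending it by zero on the nontrivial weight spaces
of $\bZ_{G^i}$ gives a $\bG^i$-invariant element of $\fg^*_{y,-r_i}$. Let
$\hat\phi_i$ be the character of $G^i_{y,0+}G_{y,s_i+}$ that is $\phi_i$ on the
first factor and $\eta_{X_i}$ on the second. The \emph{semisimple character} of
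$\Sigma$ is given by\footnote{We define $K_+$ as in \cite[(2.1)]{LN}. The
display in \cite[\S2.3]{BN} omits the last factor. Our proofs apply equally with
that factor omitted.}
\[
K_+(\Sigma)=G^0_{y,0+}G^1_{y,s_0+}\cdots G^{d+1}_{y,s_d+},
\qquad
\vartheta(\Sigma)=\prod_{i=0}^d\hat\phi_i|_{K_+(\Sigma)}.
\]

We write character-data for $H$ as $\Delta=(\vec\bH,y,\vec t,\vec\xi)$, with
indices $0\le j\le n$, and we put $t_{-1}=0$ and $\bH^{n+1}=\bH$.

\begin{definition}[cf.\ {\cite[Definition 4.19]{HM08}}]\label{def:refac}
A character-datum $(\vec\bH,y,\vec t,\vec\xi')$ is a \emph{refactorization} of
$\Delta$ if, for $0\le j\le n$, the character
\[
\chi_j=\prod_{k=j}^n(\xi'_k\xi_k^{-1})|_{H^j}
\]
has depth at most $t_{j-1}$. We put $\chi_{n+1}=1$.
\end{definition}

\section{Restricting characters}\label{sec:restrict}

\begin{definition}
A character-datum $\Sigma$ for $G$ is \emph{$\Gamma$-invariant} if $\Gamma$
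fixes $y$, stabilizes each $\bG^i$, and fixes each $\phi_i$.
\end{definition}

In \cite[Definition 3.1]{BN}, $\Sigma$ is called \emph{$\Gamma$-stable} if
$\Gamma$ fixes the image of $y$ in the reduced building and stabilizes each
coset $X_i+\fz^*_{G^i,-s_i}$. A $\Gamma$-invariant datum is $\Gamma$-stable,
because this coset is exactly the set of elements of $\fz^*_{G^i,-r_i}$ that
realize $\phi_i$ on $(Z_{G^i})_{s_i+}$.

Let $\Sigma$ be $\Gamma$-invariant. The tuple $\Sigma^\Gamma$ of \cite{LN,BN} is
formed as follows. Divide $\{0,\dots,d\}$ into the maximal intervals
$I_0<\dots<I_n$ on which $(\bG^i)^{[\Gamma]}$ is constant. The $j$th group of
$\Sigma^\Gamma$ is this constant value, the $j$th depth is $r_{\max I_j}$, and
the $j$th character is the restriction of $\prod_{i\in I_j}\phi_i$. The point is
$y$.

The next statement combines special cases of \cite[Theorem 4.4]{LN} and
\cite[Lemma 4.23]{HM08}. We verify it directly. It plays no part in the
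construction of the lift.

\begin{proposition}\label{prop:restrict}
Suppose that $\Sigma$ is $\Gamma$-invariant and that $\Sigma^\Gamma$ is a
refactorization of $\Delta$. Then $K_+(\Sigma)^\Gamma=K_+(\Delta)$ and
$\vartheta(\Sigma)|_{K_+(\Delta)}=\vartheta(\Delta)$.
\end{proposition}

\begin{proof}
If $A$ and $B$ are closed $\Gamma$-stable subgroups of $G_{y,0+}$, then
$(AB)^\Gamma=A^\Gamma B^\Gamma$. Indeed, if $ab$ is fixed, then
$\gamma\mapsto a^{-1}\gamma(a)$ is a cocycle in the pro-$p$ group $A\cap B$.
Since $p\nmid|\Gamma|$, it has the form $c\,\gamma(c)^{-1}$ with $c\in A\cap B$,
and then $ac$ and $c^{-1}b$ are fixed. So the fixed points of $K_+(\Sigma)$ can
be taken factor by factor. By (Q2), the factors indexed by $I_j$ contribute
nested groups, the largest of which is $H^j_{y,(t_{j-1}/2)+}$. The last factor
contributes $H_{y,(t_n/2)+}$. This proves the first equality.

Let $\delta=\vartheta(\Sigma)\vartheta(\Delta)^{-1}$, a character of
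$K_+(\Delta)$. Fix $0\le j\le n+1$ and put $t=t_{j-1}$ and $s=t/2$. We must show
that $\delta$ is trivial on $H^j_{y,s+}$. On this group the definitions give
\begin{equation}\label{eq:delta}
\delta=\chi_j\cdot\prod_{r_i\le t}\eta_{X_i}\cdot\prod_{k<j}\eta_{Y_k}^{-1},
\end{equation}
where $Y_k$ is the functional chosen for $\xi_k$. For $j=0$ this reads
$\delta=\chi_0$, which is trivial on $H^0_{y,0+}$.

Let $j\ge1$ and $\bZ=\bZ_{H^0}$. By (Q1), every factor of \eqref{eq:delta},
including $\chi_j$, is the restriction of some $\eta_X$, where
$X\in\fm^*_{y,-t}$ is $\bZ$-invariant and $\bM$ is one of $\bH^j$, $\bH$, $\bG$.
Write $\fh^j=\fh^0\oplus\fn$, where $\fn$ is the sum of the nontrivial weight
spaces of $\bZ$. This decomposition respects the filtrations at $y$. As
$\delta$ is trivial on $H^0_{y,s+}$, it suffices to show that $\eta_X(h)=1$ when
$h\in H^j_{y,s+}$ corresponds, modulo depth $t+$, to an element of
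$\fn_{y,s+}$.

Choose a tame extension $E$ splitting $\bZ$, with residue field so large that
some $z\in\bZ(E)_0$ makes $a(z)-1$ a unit for every weight $a$ of $\fn$. Then
$\Ad(z)-1$ is bijective on $\fn(E)_{y,s+}$. Hence $h\equiv zgz^{-1}g^{-1}$
modulo $\bH^j(E)_{y,t+}$ for some $g\in\bH^j(E)_{y,s+}$. By (Q2) over $E$, the
same statement holds with $\bM$ in place of $\bH^j$. So the Moy--Prasad
isomorphism for $\bM$ matches $h$ with a class of the form $\Ad(z)U-U$. Since
$X$ is $\bZ$-invariant, $\eta_X(h)=1$.
\end{proof}

\section{Lifting characters via an invariant extension}\label{sec:lift}

\begin{theorem}\label{th:lift}
For every character-datum $\Delta$ for $H$ there is a character-datum $\Sigma$
for $G$ with the following properties.
\begin{enumerate}
\item $\Sigma$ is $\Gamma$-invariant, and hence $\Gamma$-stable.
\item $\Sigma^\Gamma$ is a character-datum for $H$ and is a refactorization of
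$\Delta$.
\end{enumerate}
Consequently $K_+(\Sigma)^\Gamma=K_+(\Sigma^\Gamma)=K_+(\Delta)$ and
$\vartheta(\Sigma)|_{K_+(\Delta)}=\vartheta(\Delta)$.
\end{theorem}

\subsection{Extending a single character}

The first proposition does not involve $\Gamma$. It holds for any tame group,
and we apply it to $\bH$ as well as to $\bG$.

\begin{proposition}\label{prop:largest}
Let $\bL$ be a twisted Levi subgroup of $\bG$, let $\theta$ be a character of
$L$, and let $r>0$. Consider the connected reductive $F$-groups $\bM$ with
$\bL\subseteq\bM\subseteq\bG$ for which some character $\chi$ of $M$ satisfies
\begin{equation}\label{eq:close}
\dep(\theta^{-1}\chi|_L)<r.
\end{equation}
One of them, denoted $\bG[\theta,r]$, contains all the others. Moreover:
\begin{enumerate}[(a)]
\item $\bG[\theta,r]$ is a twisted Levi subgroup. Its roots with respect to any
maximal $F$-torus $\bT\subseteq\bL$ are the $\alpha\in\Phi(\bG)$ with
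$\alpha^\vee\in\Lambda_r(\theta)$.
\item For $\bM=\bG[\theta,r]$, every character $\chi$ of $M$ that agrees with
$\theta$ on $(Z_M)_{0+}$ satisfies \eqref{eq:close}.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\bT$. By Lemma \ref{lem:centre}(b), condition \eqref{eq:close} says that
$\chi=\theta$ on $T_r$. Let
$\Psi=\{\alpha\in\Phi(\bG):\alpha^\vee\in\Lambda_r(\theta)\}$, a Galois-stable
set. Let $\bD$ be the largest subtorus of $\bT$ on which all $\alpha\in\Psi$ are
trivial, and put $\bM=\Cent_\bG(\bD)$. This is a twisted Levi subgroup with
$\Psi\subseteq\Phi(\bM)$ and $\bD\subseteq\bZ_M$.

Let $W$ be the group generated by the reflections in the roots of $\Psi$. Its
order is prime to $p$. For every $\lambda\in X_*(\bT)$,
\begin{equation}\label{eq:average}
|W|\lambda=\sum_{w\in W}w\lambda+\sum_{w\in W}(\lambda-w\lambda)
\ \in\ X_*(\bD)+\mathbb{Z}\Psi^\vee.
\end{equation}
Indeed, the first sum is fixed by $W$, and a reflection in $\alpha$ changes a
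cocharacter by a multiple of $\alpha^\vee$. If $\lambda$ is a coroot of $\bM$,
then the first sum is a central cocharacter lying in the coroot lattice of
$\bM$, so it vanishes. Then $|W|\lambda\in\Lambda_r(\theta)$, and
$\lambda\in\Lambda_r(\theta)$ by Lemma \ref{lem:coroots}(a). Thus
$\Phi(\bM)=\Psi$.

Suppose that $\bM'$ is one of the groups under consideration, with character
$\chi$. By Lemma \ref{lem:coroots}(b), its coroots lie in
$\Lambda_r(\chi)=\Lambda_r(\theta)$. Hence $\bM'\subseteq\bM$. In particular
$\bL\subseteq\bM$.

Finally, let $\chi$ be a character of $M$ that agrees with $\theta$ on
$(Z_M)_{0+}$; one exists by Lemma \ref{lem:centre}(a). Then
$\Lambda_r(\theta^{-1}\chi)$ contains $X_*(\bD)$. It also contains $\Psi^\vee$,
which lies in both $\Lambda_r(\theta)$ and $\Lambda_r(\chi)$. By
\eqref{eq:average} its index is prime to $p$. Lemma \ref{lem:coroots}(a) now
gives $\chi=\theta$ on $T_r$.
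\end{proof}

Now let $\bH^0$ be a twisted Levi subgroup of $\bH$ and let $\xi$ be any
character of $H^0$. Put
\[
\bZ=\bZ_{H^0},\qquad \bL=\Cent_\bG(\bZ).
\]
Then $\bL$ is a $\Gamma$-stable twisted Levi subgroup containing $\bH^0$. Let
$\bM\supseteq\bL$ be any $\Gamma$-stable twisted Levi subgroup, and put
$\bC_M=\bZ_M^{[\Gamma]}$. This torus lies in $\bH$ and centralizes
$\bH^0=\Cent_\bH(\bZ)$, so $\bC_M\subseteq\bZ$. Clearly $\bC_L=\bZ$. By
Lemma \ref{lem:centre}(a) we may choose
\begin{equation}\label{eq:thetaM}
\text{a $\Gamma$-invariant character $\theta_M$ of $M$ with }
\theta_M=\xi\text{ on }(C_M)_{0+}.
\end{equation}
Put $\theta=\theta_L$, so that $\theta=\xi$ on $Z_{0+}$.

\begin{proposition}\label{prop:fixed}
For every $r>0$, the group $\bG[\theta,r]$ is $\Gamma$-stable and
$\bG[\theta,r]^{[\Gamma]}=\bH[\xi,r]$.
\end{proposition}

\begin{proof}
Since $\Gamma$ preserves $\bL$ and $\theta$, it preserves $\bG[\theta,r]$ by
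maximality.

Take a character $\chi$ of $G[\theta,r]$ satisfying \eqref{eq:close}. Then
$\chi=\theta=\xi$ on $Z_r$, so $\dep(\xi^{-1}\chi|_{H^0})<r$ by
Lemma \ref{lem:centre}(b). The group $\bG[\theta,r]^{[\Gamma]}$ is connected and
reductive, lies between $\bH^0$ and $\bH$, and carries the restriction of
$\chi$. By maximality it is contained in $\bH[\xi,r]$.

Conversely, let $\bH'=\bH[\xi,r]$ and $\bM=\Cent_\bG(\bZ_{H'})$. This is a
$\Gamma$-stable twisted Levi subgroup containing $\bL$ and $\bH'$, and
$\bZ_{H'}\subseteq\bC_M$. So Proposition \ref{prop:largest}(b) applies in $\bH$
to $\theta_M|_{H'}$, and it gives $\theta_M=\xi=\theta$ on $Z_r$. The character
$\theta^{-1}\theta_M|_L$ is $\Gamma$-invariant and $\bC_L=\bZ$, so its depth is
less than $r$ by Lemma \ref{lem:centre}(b). By maximality
$\bM\subseteq\bG[\theta,r]$. Hence $\bH'\subseteq\bG[\theta,r]^{[\Gamma]}$.
\end{proof}

\subsection{Lifting the character-datum in one step}

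\begin{proof}[Proof of Theorem \ref{th:lift}]
Let $\Delta=(\vec\bH,y,\vec t,\vec\xi)$. Form $\bZ$, $\bL$, $\theta_M$ and
$\theta$ as above from the smallest group $\bH^0$ of $\Delta$ and the character
$\xi=\prod_{j=0}^n\xi_j|_{H^0}$. By Lemma \ref{lem:centre}(b), each $\xi_j|_Z$
has depth $t_j$, and so $\dep(\theta)=\dep(\xi|_Z)=t_n$. Roots of $\bG$ are taken
with respect to a maximal $F$-torus $\bT$ of $\bL$, and roots of $\bH$ with
respect to a maximal $F$-torus of $\bH^0$. The two tori need not be related.

\smallskip\noindent\emph{The groups.}
We first show that
\begin{equation}\label{eq:Htower}
\bH[\xi,r]=\bH^j\qquad(t_{j-1}<r\le t_j,\ 0\le j\le n).
\end{equation}
If $a$ is a root of $\bH^j$, then $a^\vee\in\Lambda_r(\xi_k)$ for all $k$. For
$k\ge j$ this is Lemma \ref{lem:coroots}(b), and for $k<j$ it holds because
$t_k<r$. So $a^\vee\in\Lambda_r(\xi)$. Any other root $a$ of $\bH$ lies in
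$\Phi(\bH^{l+1})\smallsetminus\Phi(\bH^l)$ for some $l\ge j$. For the same two
reasons $a^\vee\in\Lambda_{t_l}(\xi_k)$ when $k\ne l$, while
$a^\vee\notin\Lambda_{t_l}(\xi_l)$ by Lemma \ref{lem:coroots}(c). So $a^\vee$
lies outside $\Lambda_{t_l}(\xi)\supseteq\Lambda_r(\xi)$. Now \eqref{eq:Htower}
follows from Proposition \ref{prop:largest}(a).

A root $\alpha$ of $\bG$ belongs to $\bG[\theta,r]$ exactly when $r$ exceeds the
depth of $\langle\theta,\alpha^\vee\rangle$, which is at most $t_n$. List the
positive numbers among these depths, together with $t_n$, as
$r_0<\dots<r_d=t_n$. Put $r_{-1}=0$, $\bG^i=\bG[\theta,r_i]$ and
$\bG^{d+1}=\bG$. Then $\bG[\theta,r]=\bG^i$ for $r_{i-1}<r\le r_i$, and
\[
\bL\subseteq\bG^0\subsetneq\dots\subsetneq\bG^d\subseteq\bG^{d+1}.
\]
By Proposition \ref{prop:fixed} and \eqref{eq:Htower}, the $\bG^i$ are
$\Gamma$-stable and
\begin{equation}\label{eq:blocks}
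(\bG^i)^{[\Gamma]}=\bH^j\qquad(t_{j-1}<r_i\le t_j).
\end{equation}
Every $t_j$ occurs among the $r_i$: for $j<n$ the group $\bH[\xi,r]$ jumps at
$r=t_j$, so $\bG[\theta,r]$ does too. The point $y$ is $\Gamma$-fixed, and
$y\in\buil(H^0)\subseteq\buil(L)\subseteq\buil(G^0)$ by (Q3).

\smallskip\noindent\emph{The characters.}
Put $\theta_i=\theta_{G^i}$ for $0\le i\le d$, put $\theta_{d+1}=1$, and define
\[
\phi_i=\theta_i\cdot\theta_{i+1}^{-1}|_{G^i}\qquad(0\le i\le d).
\]
These characters are $\Gamma$-invariant. We claim that
\begin{equation}\label{eq:approx}
\dep(\theta^{-1}\theta_i|_L)\le r_{i-1}\qquad(0\le i\le d+1).
\end{equation}
For $i=d+1$ this holds because $\dep(\theta)=r_d$. For $i\le d$, the invariant
characters $\theta$ and $\theta_i$ agree on $(C_{G^i})_{0+}$ by
\eqref{eq:thetaM}. By Lemma \ref{lem:centre}(b), applied to the torus
$\bZ_{G^i}$, they agree on $(Z_{G^i})_{0+}$. So
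Proposition \ref{prop:largest}(b) applies for every $r\in(r_{i-1},r_i]$, which
proves the claim.

By \eqref{eq:approx}, $\phi_i$ is trivial on $T_{r_i+}$ and equals
$\theta\theta_{i+1}^{-1}$ on $T_{r_i}$. Let
$\alpha\in\Phi(\bG^{i+1})\smallsetminus\Phi(\bG^i)$. Then $\alpha^\vee$ lies in
$\Lambda_{r_i}(\theta_{i+1})$ by Lemma \ref{lem:coroots}(b), but not in
$\Lambda_{r_i}(\theta)$ by Proposition \ref{prop:largest}(a). Hence
$\alpha^\vee\notin\Lambda_{r_i}(\phi_i)$. It follows that $\phi_i$ has depth
exactly $r_i$: for $i<d$ such a root $\alpha$ exists, and $\phi_d=\theta$ on
$T_{r_d}$. By Lemma \ref{lem:coroots}(c), $\phi_i$ is $G^{i+1}$-generic. Thus
$\Sigma=(\vec\bG,y,\vec r,\vec\phi)$ is a $\Gamma$-invariant character-datum,
which is (1).

\smallskip\noindent\emph{The fixed-point datum.}
By \eqref{eq:blocks}, and because every $t_j$ is some $r_i$, we have
$\Sigma^\Gamma=(\vec\bH,y,\vec t,\vec\xi')$ with
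\[
\xi'_j=\prod_{t_{j-1}<r_i\le t_j}\phi_i|_{H^j}.
\]
Fix $j$, and let $i$ be the index with $r_{i-1}=t_{j-1}$. On $H^j$ the product
$\prod_{k\ge j}\xi'_k=\phi_i\cdots\phi_d$ telescopes to $\theta_i$. By
\eqref{eq:approx},
\[
\theta_i=\theta=\xi=\prod_{k\ge j}\xi_k\qquad\text{on }Z_{t_{j-1}+}.
\]
So the character $\chi_j$ of Definition \ref{def:refac} is trivial on
$Z_{t_{j-1}+}$. Since $\bZ_{H^j}\subseteq\bZ$, Lemma \ref{lem:centre}(b) gives
$\dep(\chi_j)\le t_{j-1}$. This is the refactorization condition.

It remains to see that $\xi'_j=\xi_j\chi_j\chi_{j+1}^{-1}$ is generic of depth
$t_j$. Its depth is at most $t_j$. For
$a\in\Phi(\bH^{j+1})\smallsetminus\Phi(\bH^j)$, Lemma \ref{lem:coroots} shows
that $a^\vee$ lies in $\Lambda_{t_j}(\chi_j)$ and in
$\Lambda_{t_j}(\chi_{j+1})$, but not in $\Lambda_{t_j}(\xi_j)$. Hence
$a^\vee\notin\Lambda_{t_j}(\xi'_j)$. The depth of $\xi'_j$ is exactly $t_j$,
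since such a root exists for $j<n$, and $\xi'_n=\xi_n\chi_n$. By
Lemma \ref{lem:coroots}(c), $\xi'_j$ is $H^{j+1}$-generic. This proves (2).

The equality $K_+(\Sigma^\Gamma)=K_+(\Delta)$ is immediate from (2), and
Proposition \ref{prop:restrict} gives the remaining assertions.
\end{proof}

The following is the situation of \cite[Example 4.2]{BN}, in which one character
must lift to two.

\begin{example}
Let $p\ge5$ and $\bG=\GL_4$, and let $\Gamma$ be generated by conjugation by
$\mathrm{diag}(1,1,-1,-1)$, so that $\bH=\GL_2\times\GL_2$. Let $\Delta$ have
the single character $\xi=(\mu_1\circ\det)\otimes(\mu_2\circ\det)$ of $H$, of
depth $t$. Suppose that $u=\dep(\mu_1\mu_2^{-1})$ satisfies $0<u<t$. Here
$\bL=\bH$ and we can take $\theta=\xi$. The group $\bG[\theta,r]$ is $\bH$ for
$r\le u$ and $\bG$ for $r>u$. We can take $\theta_G=\mu\circ\det$, where
$\mu^2=\mu_1\mu_2$ on $1+\fp_F$. The lift therefore has groups $(\bH,\bG)$,
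depths $(u,t)$, and characters $\phi_0=\xi\cdot(\mu\circ\det)^{-1}$ and
$\phi_1=\mu\circ\det$.
\end{example}

\subsection{Relations to earlier constructions}

When $\bL$ is a torus, the characters $\phi_i$ and the depth-zero character
$\theta\theta_0^{-1}$ form a factorization of $\theta$ of the kind introduced by
Howe \cite{Ho77} and generalized by Kaletha. The root system in
Proposition \ref{prop:largest}(a) is then the one in \cite[Lemma 3.6.1]{Ka19}.
Kaletha obtains the factors recursively \cite[Proposition 3.6.7]{Ka19}, under a
weaker hypothesis on $p$. Our hypothesis permits the averaging
\eqref{eq:average}, which gives all the factors at once. The idea that a whole
twisted Levi sequence is encoded in one representation at its bottom also
underlies \cite{Ha18}.

By Lemma \ref{lem:centre}(b), each $\theta_M$ in \eqref{eq:thetaM} is unique up
to a character of depth zero. So the groups, the depths and the semisimple
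character of our lift depend only on $\Delta$. There can be other
$\Gamma$-stable lifts. These are the subject of the complementary results
\cite[Propositions 4.7 and 4.10]{BN}, which we do not revisit.

Finally, the proof of \cite[Proposition 4.3]{BN} compares the roots of $\bG$ and
$\bH$. Following \cite[Lemma 3.1]{LN}, it takes the centralizer in $\bG$ of a
maximal torus of $\bH$ to be a torus. This can fail when $\Gamma$ is not cyclic.

\begin{example}\label{eg:klein}
Let $p\ge5$ and $\bG=\GL(F^2\otimes F^2)$. Let
$\Gamma\cong(\mathbb{Z}/2)^2$ be generated by conjugation by
$1\otimes\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and by
$1\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then
$\bH=\GL_2\otimes1$, and the centralizer in $\bG$ of the diagonal torus of $\bH$
is $\GL_2\times\GL_2$.
\end{example}

Proposition \ref{prop:fixed} takes the place of that comparison of roots, so the
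proof given here covers such actions as well.

\end{document}
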